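# The price of a nuisance component in additive regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the minimax exponent for estimating $f$ in the model $Y=f(X)+g(Z)+\varepsilon$, in all dimensions and for all degrees of smoothness of $f$ and $g$, when the unknown design density is only bounded above and below. This gives the exact smoothness threshold for the oracle property of additive regression. Below the threshold, every estimator loses a power of $n$. Above it, the oracle rate is attained, and for univariate $f$ of smoothness at least one, an adaptive estimator attains Efromovich's sharp heteroscedastic constant with no smoothness of the design or the scale.

## 1. Problem and results

We observe $n$ independent copies of $(X,Z,Y)$, where $X\in[0,1]^d$, $Z\in[0,1]^D$ and
$$Y=f(X)+g(Z)+\varepsilon,\qquad E(\varepsilon\mid X,Z)=0,\qquad E(\varepsilon^2\mid X,Z)=\sigma^2(X,Z).$$
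Fix $L>1$ and $\alpha,\beta,Q>0$. The density $p$ of $(X,Z)$, the scale $\sigma$ and the nuisance $g$ are unknown and satisfy
$$L^{-1}\le p\le L,\qquad \sigma^2\le L,\qquad \|g\|_{C^\beta}\le L. \tag{1}$$
Here $C^\beta$ is the Hölder class, with $\lceil\beta\rceil-1$ derivatives. In the tensor cosine basis $(\varphi_j)$, we assume
$$f=\sum_{j\ne0}f_j\varphi_j,\qquad \sum_j\bigl(1+(\pi|j|)^{2\alpha}\bigr)f_j^2\le Q. \tag{2}$$
If $\alpha\le d/2$ we also require $\|f\|_\infty\le L$; otherwise boundedness is automatic. The intercept is part of $g$. Other conventions are treated in Theorem 3.

Let $\|\cdot\|$ be the Lebesgue $L^2$ norm and let
$$R_n=\inf_{\hat f}\ \sup_{(1),(2)}E\|\hat f-f\|^2 .$$
If $g$ is known, the rate is $n^{-2\alpha/(2\alpha+d)}$. We ask when $f$ can be estimated equally well without knowing $g$, and how much is lost otherwise.

### Previous results

Stone [9] obtained the oracle rate for equally smooth components. Horowitz, Klemelä and Mammen [5] obtained the sharp constant for Lipschitz univariate nuisance components. Efromovich [4] found the sharp constant when the scale depends on $(X,Z)$, and attained it adaptively with a multivariate nuisance. For an unknown design he requires either an analytic $p$, or $p$ and $g$ of Sobolev orders $D+1$ and $D$. Van de Geer and Muro [12] obtained oracle rates for unequal smoothness under smoothness conditions on the design.

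Without design smoothness, the best result we know is Wahl's analysis of undersmoothed least squares with homoscedastic errors [13]. In our setting it gives $n^{-2\alpha/(2\alpha+d)}+n^{-2\beta/D}(\log n)^C$, and hence the oracle rate when
$$\beta>\alpha D/(2\alpha+d).\tag{3}$$
These are all sufficient conditions. We know of no matching necessary condition, and of no determination of the rate when the oracle property fails.

### New results

Define
$$\rho_0=\frac{\alpha}{2\alpha+d},\qquad \kappa=\min\Bigl\{\frac12,\ \frac{2\beta}{D+2\beta},\ \frac{\beta+1}{D+2}\Bigr\},\qquad \rho_1=\frac{2\alpha\beta}{\alpha D+\beta d},$$
and put
$$\rho=\min\{\rho_0,\kappa,\rho_1\}.$$
Then $\rho=\rho_0$ exactly when $\beta\ge\beta^*$, where
$$\beta^*=\max\Bigl\{\frac{\alpha D}{2\alpha+2d},\ \frac{\alpha D-d}{2\alpha+d},\ \frac{\alpha D}{4\alpha+d}\Bigr\}.$$

**Theorem 1 (minimax exponent).** For all $\alpha,\beta>0$ and $d,D\ge1$, we have $R_n=n^{-2\rho+o(1)}$. More precisely:

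(a) $R_n\le n^{-2\rho}(\log n)^C$ for large $n$. If $\beta>\beta^*$, then $R_n\asymp n^{-2\rho_0}$.

(b) $R_n\ge n^{-2\rho-o(1)}$, even if $\varepsilon$ is known to be $N(0,1)$ and independent of $(X,Z)$.

(c) Let $\beta<\beta^*$ and let the errors be as in (b). For every sequence of estimators and every $\gamma>0$, there is a fixed pair $(p,g)$ satisfying (1) such that $\sup_fE\|\hat f_n-f\|^2>n^{-2\rho-\gamma}$ for infinitely many $n$.

The threshold $\beta^*$ is always strictly below the one in (3). The exponent $\kappa$ comes from the difficulty of estimating a single coefficient of $f$. The exponent $\rho_1$ comes from the difficulty of finding the direction in which $g$ confounds $f$; it matters only when $\alpha<d/2$.

For $d=1$, put $\mathcal I(x)=\int p(x,z)\sigma^{-2}(x,z)\,dz$ and
$$\mathfrak d=\int_0^1\frac{dx}{\mathcal I(x)},\qquad P(\alpha,Q)=\Bigl(\frac{\alpha}{\pi(\alpha+1)}\Bigr)^{\frac{2\alpha}{2\alpha+1}}\bigl(Q(2\alpha+1)\bigr)^{\frac1{2\alpha+1}}.$$

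**Theorem 2 (sharp constant).** Let $d=1$. In addition to (1), assume that $\sigma^2\ge L^{-1}$, that $E(\varepsilon^4\mid X,Z)\le3L^2$, and that $\sigma$ ranges over a totally bounded subset of $L^2$ (for example, any single measurable function). There is an estimator, depending only on $(\beta,D,L)$, such that for every $Q>0$ and every $\alpha\ge1$ with $\beta>\beta^*$,
$$E\|\hat f-f\|^2\le(1+o(1))\,P(\alpha,Q)\,(\mathfrak d/n)^{2\alpha/(2\alpha+1)},$$
uniformly in $f,g,p,\sigma$ and the error law.

This constant cannot be improved. For $\alpha\ge1$, Gaussian errors and Riemann integrable $\mathcal I$, Efromovich [4, Theorem 2.1, with $f_0=0$ and $M_n=1$] proves the matching minimax lower bound over (2), even when $g,p,\sigma$ are known.

For example, let $g$ be Lipschitz on $[0,1]^3$. Condition (3) fails for every $\alpha\ge1$. Theorem 2 gives sharp adaptation for $1\le\alpha<2$, and Theorem 1 rules out even the oracle rate for $\alpha>2$.

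**Theorem 3 (the intercept).** For the target $f+Eg(Z)$, the minimax risk is $n^{-2\rho+o(1)}$, and Theorem 2 remains valid. For the target $f+\int g(z)\,dz$, which is the convention of [4], the minimax risk is $n^{-2\min(\rho_0,\beta/D)+o(1)}$, and Theorem 2 remains valid under (3).

Thus (3) is the true threshold for one particular choice of intercept, but not for the shape of $f$. We do not determine the subpolynomial factors when $\beta\le\beta^*$.

### Methods and credit

Differencing observations whose $Z$ values are very close removes most of $g$, but such pairs are scarce. Our estimator spends them only on directions in which it is still biased. These directions are few because the conditional expectation operator is Hilbert–Schmidt. Wahl [13] used that property to control variance. We show that the biased directions can be learned from the covariates, and that their number can be reduced repeatedly by moving to closer pairs.

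Close pairs were used for variance estimation by Robins et al. [8]. Polynomial corrections at a second scale are due to Aronow and Lopatto [1] and Dobriban et al. [2]. Hou and Li [6] use them for pointwise treatment effects, and $\kappa$ is a formal limit of their exponent.

Our lower bound takes from [1] the truncated interpolation polynomials, their representation cost, and the reweighting of a prior by the mass of the design. We add a construction that makes the nuisance nearly Gaussian given the covariates. This handles known Gaussian errors and reduces the comparison of mixtures to a comparison of means.

## 2. Two lemmas

We write $\lesssim$ for inequality up to a constant, and $\lessapprox$ for inequality up to a fixed power of $\log n$. Throughout, $n$ is large. An event is *negligible* if its probability is $O(n^{-A})$ for every $A$. The space $L^2_0$ consists of the mean-zero functions in $L^2([0,1]^d)$, and $\Pi_V$ is orthogonal projection onto $V$. Elements of finite-dimensional spaces are identified with their coordinates in an orthonormal basis.

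We use the matrix Bernstein inequality [10, Theorem 6.1.1]. For independent centred symmetric $r\times r$ matrices with $\|A_i\|\le B$ and $\|\sum EA_i^2\|\le v$,
$$\Pr\Bigl(\bigl\|\textstyle\sum A_i\bigr\|>t\Bigr)\le2r\exp\{-t^2/(2v+2Bt/3)\}.$$
In particular, consider a Gram matrix with bounded mean and independent summands of norm at most $B$. It deviates from its mean by more than $t\le1$ with probability at most $2re^{-ct^2/B}$.

Fix $1\le J\le n^{1-c}$ for some $c>0$, and put $m=\lfloor n/\log^2n\rfloor$. For a weight $L^{-1}\le w\le L$, define
$$(T_wv)(z)=\int v(x)w(x,z)p(x,z)\,dx,\qquad T=T_1.$$
Then $\|T_w\|_{HS}\le L^2$.

For dyadic $h$, an *$h$-cell* is a dyadic cube of side $h$ in $[0,1]^D$. Let $\mathcal P_h$ be the space of piecewise polynomials of degree at most $\lceil\beta\rceil-1$ on these cells, and let $P_h$ be the Lebesgue orthogonal projection onto it. Its kernel satisfies $|k_h|\lesssim h^{-D}$, and $\|g-P_hg\|\lesssim h^\beta$.

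A *Poisson batch* consists of a Poisson$(m)$ number of observations. An *$h$-pair* is the content of an $h$-cell that holds exactly two observations of the batch. Different cells are independent. We use only scales with $mh^D\le1$, and write $N_h=m^2h^D$. With $p_c=\Pr(Z\in c)$, every symmetric function $F$ of two covariate vectors satisfies
$$E\sum_{h\text{-pairs}}F=\frac{m^2}2\sum_ce^{-mp_c}\iint_{z,z'\in c}F\,p(x,z)p(x',z').\tag{4}$$
Here $p_c\asymp h^D$ and $e^{-L}\le e^{-mp_c}\le1$.

**Lemma 4 (learning the biased directions).** Fix $w$, an integer $s\ge1$, and a subspace $V\subset L^2_0$ of dimension $r\le\min(J,N_h)$. From the covariates of one Poisson batch one can construct $U\subset V$, with $\dim U\lesssim s\log n$, that has the following property. If $a\ge h^\beta$ and $G$ is a fixed function with
$$\|G\|\lesssim a,\qquad \|G-P_uG\|\lesssim u^\beta\quad\text{for all dyadic }u\le h,$$
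then
$$E\operatorname{dist}(\Pi_VT_w^*G,U)^2\lessapprox a^2\bigl(s^{-1}+\sqrt{r/N_h}\bigr)+(J/n^2)^{2\beta/D}.$$

*Proof.* Assume $r\ge1$, and let $\phi$ be the vector of an orthonormal basis of $V$. Let $h_*$ be the smallest dyadic number with $N_{h_*}\ge r$. For each of the $O(\log n)$ dyadic $u\in[h_*,h]$, define
$$\hat A_u=m^{-2}\sum_{u\text{-pairs}}k_u(Z,Z')\,w(X,Z)w(X',Z')\bigl[\phi(X)\phi(X')^\top+\phi(X')\phi(X)^\top\bigr],$$
discarding pairs with $|\phi(X)||\phi(X')|>\sqrt{rN_u}$.

By (4), the mean without discarding is the matrix $A_u$ given by
$$\langle v,A_uv\rangle=\sum_ce^{-mp_c}\|1_cP_uT_wv\|^2\asymp\|P_uT_wv\|^2.$$
In particular $\operatorname{tr}A_u\lesssim1$. By Markov's inequality, the discarded set of $(x,x')$ has Lebesgue measure at most $r/N_u$. By Cauchy–Schwarz, discarding therefore changes the mean by $O(\sqrt{r/N_u})$ in operator norm.

The retained summands have norm $O(\sqrt{r/N_u})$. The sum of their expected squares is at most
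$$CN_u^{-1}\iint|\phi(x')|^2\phi(x)\phi(x)^\top\,dx\,dx'=C(r/N_u)I.$$
Hence $\epsilon_u=\|\hat A_u-A_u\|$ satisfies $E\epsilon_u\lessapprox\sqrt{r/N_u}$.

Let $U$ be spanned by the top $\min(s,r)$ eigenvectors of all the $\hat A_u$. If $v\in V$ is a unit vector orthogonal to $U$, Weyl's inequality and the trace bound give
$$\|P_uT_wv\|^2\lesssim s^{-1}+\epsilon_u .$$
Decompose
$$G=P_hG+\sum_{h_*\le u<h}(P_u-P_{2u})G+(G-P_{h_*}G).$$
This yields
$$|\langle T_wv,G\rangle|\lesssim a(s^{-1}+\epsilon_h)^{1/2}+\sum_{h_*\le u<h}u^\beta(s^{-1}+\epsilon_u)^{1/2}+h_*^\beta.$$
The supremum of the left side over such $v$ is the required distance. Square and take expectations. The quantity $u^{2\beta}\sqrt{r/N_u}$ is a multiple of a power of $u$, so it is largest at $u=h$ or $u=h_*$. Finally, $h_*^{2\beta}\lessapprox(J/n^2)^{2\beta/D}$. ∎

The next lemma lets us regress on a learned subspace using few pairs. Its proof adapts the outlier-removal idea of Dunagan and Vempala [3].

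**Lemma 5 (trimming).** Let $V\subset L^2_0$ have dimension $r$, let $f^\circ\in L^2_0$, and let $\Lambda\ge2(r+1)\log(n+1)$. From these one can construct $\tilde f\in L^2_0$ and $\tilde V\subset L^2_0$, with $\dim\tilde V\le r$, such that $\|v\|_\infty^2\lesssim\Lambda\|v\|^2$ on $\tilde V$ and
$$\operatorname{dist}(f-\tilde f,\tilde V)\le\operatorname{dist}(f-f^\circ,V)+C\Bigl(\frac{(r+1)\log n}{\Lambda}+\frac1n\Bigr)^{1/2}.$$

*Proof.* Let $\phi$ be an orthonormal basis of $V\oplus\{\text{constants}\}$, and put $\Gamma_A=\int_A\phi\phi^\top+I/n$. Starting with $A=[0,1]^d$, remove
$$S=\{x\in A:\phi(x)^\top\Gamma_A^{-1}\phi(x)>\Lambda\}.$$
Put $\lambda=\int_S\phi^\top\Gamma_A^{-1}\phi\ge\Lambda|S|$. The removal lowers $\log\det\Gamma_A$ by at least $\lambda$, and $\Gamma_{A\setminus S}\succeq(1-\lambda)\Gamma_A$.

Repeat, stopping after the first removal with $\lambda\le1/2$. The total decrease of the log determinant is at most $(r+1)\log(n+1)$, so the procedure stops. The final set satisfies
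$$|A^c|\le(r+1)\log(n+1)/\Lambda\le\tfrac12,\qquad \phi^\top\Gamma_A^{-1}\phi\le2\Lambda\ \text{ on }A.$$

Let $Rv=(v-|A|^{-1}\int_Av)1_A$. This is an orthogonal projection. For $v\in V$, the last display gives
$$\|Rv\|_\infty^2\lesssim\Lambda(\|Rv\|^2+\|v\|^2/n).$$
Let $\tilde V$ be the image under $R$ of the span of the right singular vectors of $R|_V$ with singular values at least $n^{-1/2}$. Then $\tilde V$ has the required supremum bound, and $\operatorname{dist}(Rv,\tilde V)\le n^{-1/2}\|v\|$ for $v\in V$.

Put $\tilde f=R(I-\Pi_V)f^\circ$. Then
$$f-\tilde f=(f-Rf)+R\Pi_Vf+R(I-\Pi_V)(f-f^\circ).$$
Since $f$ is bounded and has mean zero, $\|f-Rf\|^2\lesssim|A^c|$. The claim follows. ∎

## 3. The estimator

Let $H$ be the span of the first $J$ nonconstant cosines, ordered by $|j|$. Put $\tau=\operatorname{dist}(f,H)\lesssim J^{-\alpha/d}$ and
$$\delta^2=n^{-2\kappa}+n^{-2\beta/D}\sqrt{J/n}+(J/n^2)^{2\beta/D}.\tag{5}$$
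Then $\delta$ is polynomially small, $n\delta^2\ge1$, and $n^{-2\beta/D}\le\delta$.

Let $b=\min(\beta,1)$. If $\beta<D/2$, then $\vartheta=2b/D<1$ and $\kappa=(\beta+b)/(D+2b)$. In that case $\delta\ge n^{-\kappa}$ gives
$$n^{-2\beta/D}\le\delta^2(n\delta^2)^\vartheta.\tag{6}$$

Reserve $O(\log\log n)$ groups of $2m$ observations for a pilot fit and for Poisson batches. The *main sample* consists of the remaining $n(1-o(1))$ observations. The weight $w$ is either fixed or computed from a separate group.

The procedure *aborts*, and returns zero, if a Poisson count exceeds $2m$, or if a Gram matrix to be inverted has an eigenvalue below a sufficiently small constant depending on $L$. These events will be negligible, and so is their contribution to the risk. Error bounds below are for expectations restricted to the event that no abort has occurred. In proving them we may imagine unlimited reserves, so that the batches are exactly Poisson.

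### Step 1: a pilot for $g$

Choose dyadic $\ell$ with $\ell^{-D}\asymp n/\log^6n$. On $m$ observations, fit least squares over $H\oplus\mathcal P_\ell$, and let $\hat g$ be the $\mathcal P_\ell$ component.

The two spaces are orthogonal in $L^2(dx\,dz)$, and the vector of a joint orthonormal basis has squared length $O(n/\log^6n)$ everywhere. Aborting is therefore negligible.

Write $\hat g=\mathcal SY$. The linear map $\mathcal S$ satisfies $\|\mathcal Sy\|^2\lesssim m^{-1}\sum y_i^2$. Let $g_\ell$ be the cellwise Taylor approximation of $g$. Then $e=g-\hat g=e_1+e_2+\nu$, where
$$e_1=g-g_\ell-\mathcal S(g-g_\ell),\qquad e_2=-\mathcal S(f-\Pi_Hf),\qquad \nu=-\mathcal S\varepsilon.$$
Given the covariates, $\nu$ is centred with covariance at most $(C/m)I$. Consequently, for every operator $B$ independent of the pilot,
$$\|e_1\|\lesssim\ell^\beta,\qquad E\|e_2\|^2\lesssim\tau^2,\qquad E\|B\nu\|^2\lesssim E\|B\|_{HS}^2/m,\qquad E\|e\|^2\lesssim1.\tag{7}$$

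For dyadic $h\le\ell$, we have $\|e_1-P_he_1\|=\|g-P_hg\|\lesssim h^\beta$. Moreover,
$$\operatorname{dist}(e_1,\{\text{functions constant on }h\text{-cells}\})\lesssim a(h):=\ell^\beta(h/\ell)^b.\tag{8}$$
Indeed, $g-g_\ell$ has oscillation $O(a(h))$ on each $h$-cell. For the polynomial part, use Poincaré's inequality and the cellwise bound $\|\nabla q\|\lesssim\ell^{-1}\|q\|$ for $q\in\mathcal P_\ell$. Note that $a(h)\ge h^\beta$.

### Step 2: weighted regression

Let $\mathbb P_n$ denote the average over the main sample, and $\mathbb P$ the expectation over one new observation. Let $\phi$ be the cosine basis of $H$. Define
$$\Gamma_0=\mathbb P_n[w\phi\phi^\top],\qquad f^{(0)}=\Gamma_0^{-1}\mathbb P_n[w\phi(Y-\hat g)],$$
$$\zeta=\Gamma_0^{-1}\bigl\{\mathbb P_n[w\phi\varepsilon]+(\mathbb P_n-\mathbb P)[w\phi\nu]\bigr\}.$$
Set $\zeta=0$ if the pilot or this regression aborts.

Given all covariates and $w$, the vector $\zeta$ is centred. Call its conditional covariance $\Sigma$. Let $\psi$ be an orthonormal basis of $\mathcal P_\ell$. Outside a negligible event, the empirical means of $w\phi\phi^\top$, $w^2\sigma^2\phi\phi^\top$ and $w\phi\psi^\top$ are within $\log^{-2}n$ of their expectations in operator norm. The term with $\nu$ then contributes $O(m^{-1}\log^{-4}n)=o(1/n)$ to $\Sigma$. Also, $\|\Sigma\|$ is always polynomially bounded. With $\Gamma_w=\mathbb P[w\phi\phi^\top]$, it follows that
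$$E\bigl\|n\Sigma-\Gamma_w^{-1}\mathbb P[w^2\sigma^2\phi\phi^\top]\Gamma_w^{-1}\bigr\|\to0,\qquad E\|\Sigma\|\lesssim1/n.\tag{9}$$
In particular $E\|\zeta\|^2\lesssim J/n$.

Expanding $Y-\hat g$ gives
$$f^{(0)}-\zeta-f=\Gamma_0^{-1}\Pi_HT_w^*e_1+r_0,\tag{10}$$
where
$$r_0=\Pi_Hf-f+\Gamma_0^{-1}\bigl\{\mathbb P_n[w\phi(f-\Pi_Hf+e_2)]+(\mathbb P_n-\mathbb P)[w\phi e_1]+\Pi_HT_w^*\nu\bigr\}.$$
Least squares is a contraction in the weighted empirical norm. Together with (7) and $p\le L$, this gives
$$E\|r_0\|^2\lesssim\tau^2+\ell^{2\beta}J/n+1/m\lesssim\tau^2+\delta^2(\log n)^C.$$

If $\beta\ge D/2$, then $\ell^{2\beta}\lessapprox\delta^2$. We return $\hat f=f^{(0)}$ and set $K=0$, $s_0=1$.

If $\beta<D/2$, put $s_i=\lceil(n\delta^2)^{\vartheta^i}\rceil$. Apply Lemma 4 with $V=H$, $s=s_0$ and $mh^D\asymp1$, and set $V_1=\Gamma_0^{-1}U$. Use its conclusion with $G=e_1$ and $a=\ell^\beta$. By (5), (6) and (10),
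$$\dim V_1\lesssim s_0\log n,\qquad E\operatorname{dist}(f^{(0)}-\zeta-f,V_1)^2\lesssim\tau^2+\delta^2(\log n)^C.\tag{11}$$

### Step 3: reducing the biased subspace

We perform $K$ rounds, where $1\le K\lesssim\log\log n$. Round $i$ receives $f^{(i-1)}$ and a space $V_i$ of dimension $r\le\min(J,Cs_{i-1}\log n)$.

Let $h$ be the largest dyadic number with $mh^D\le(n\delta^2)^{\vartheta^{i-1}-1}$, and put $N=N_h$. Then $h\le\ell$ and $N\asymp s_{i-1}/(\delta^2\log^2n)$. By (6) and $n^{-2\beta/D}\le\delta$,
$$(r+1)/N\lessapprox\delta^2,\qquad a(h)^2\lessapprox\min(\delta^2s_i,\ \delta).\tag{12}$$

Apply Lemma 5 to $(f^{(i-1)},V_i)$ with $\Lambda=N/\log^2n$, and call the result $(\tilde f,V)$. The distance increases by $\lessapprox\delta$.

Take a fresh Poisson batch. Write $\Delta$ for the difference within an $h$-pair, and let $\phi$ now be an orthonormal basis of $V$. Define
$$\Gamma=N^{-1}\sum_{h\text{-pairs}}\Delta\phi\,\Delta\phi^\top,\qquad f^{(i)}=\tilde f+\Gamma^{-1}N^{-1}\sum_{h\text{-pairs}}\Delta\phi\,\Delta(Y-\hat g-\tilde f).$$

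Condition on the past. By (4),
$$\langle v,E\Gamma v\rangle=N^{-1}\sum_ce^{-mp_c}m^2p_c^2\operatorname{Var}(v(X)\mid Z\in c)\asymp\|v\|^2,$$
because $\int v=0$ and the conditional densities of $X$ lie in $[L^{-2},L^2]$. The summands of $\Gamma$ have norm $O(\log^{-2}n)$, so aborting is negligible.

Define
$$u=(I-\Pi_V)(f-\tilde f),\qquad M_iv=\Gamma^{-1}N^{-1}\sum\Delta\phi\,\Delta v,\qquad S=N^{-1}\sum\Delta\phi\,\Delta(e+\varepsilon).$$
Since $M_i$ is the identity on $V$,
$$f^{(i)}-f=M_iu-u+\Gamma^{-1}S.$$
The contraction property of least squares, independence of cells, and (4) give
$$E\|M_iu\|^2\lesssim EN^{-1}\sum(\Delta u)^2\lesssim\|u\|^2,\qquad E\|S-ES\|^2\lesssim(1+\|e\|^2)\,r/N.$$
Formula (4) also gives $ES=\Pi_VT^*\mathcal Ge$. Here $\mathcal G$ is the bounded linear operator defined on each cell $c$ by
$$\mathcal Ge=e^{-mp_c}p_ch^{-D}\bigl(e-\mathbb P[e(Z)\mid Z\in c]\bigr).$$

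Now average over the past, and use (7) for $e_2$ and for $T^*\mathcal G\nu$. We obtain
$$f^{(i)}-f=\Gamma^{-1}\Pi_VT^*\mathcal Ge_1+r_i,$$
$$E\|r_i\|^2\lesssim E\operatorname{dist}(f^{(i-1)}-f,V_i)^2+\tau^2+\delta^2(\log n)^C.\tag{13}$$

By (8), $\|\mathcal Ge_1\|\lesssim a(h)$. On each $h$-cell, $\mathcal Ge_1$ is a bounded multiple of $g$ minus a polynomial. Thus Lemma 4 applies to $G=\mathcal Ge_1$.

If $i<K$, apply that lemma with $w=1$ and $s=s_i$, and set $V_{i+1}=\Gamma^{-1}U$. By (12) and (13),
$$E\operatorname{dist}(f^{(i)}-f,V_{i+1})^2\lesssim E\operatorname{dist}(f^{(i-1)}-f,V_i)^2+\tau^2+\delta^2(\log n)^C.\tag{14}$$
If $i=K$, return $\hat f=f^{(K)}$. In this round we use only $\|\mathcal Ge_1\|^2\lessapprox\delta^2s_K$.

**Proposition 6.**

(a) $E\|\hat f-f\|^2\le C^{K+1}\{J/n+\tau^2+\delta^2s_K(\log n)^C\}$.

(b) Suppose $J\le n^{-c}\delta^{-2}$ for some $c>0$, and choose $K\lesssim\log\log n$ with $s_K\le3$. A version of the estimator without trimming takes values in $H$ and satisfies
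$$\hat f=f+\zeta+R,\qquad E\|R\|^2\lessapprox\delta^2+\tau^2.$$

*Proof.* For $\beta\ge D/2$, both claims follow from (10). Otherwise (a) follows from (9), (11), (13) and (14).

In case (b), $J\le N/\log^2n$ in every round. Thus all of $H$ satisfies the supremum bound of Lemma 5, and trimming can be omitted. We now also abort if the pair Gram matrix on $H$ has norm above a large constant; this is negligible too. Then $V_K\subset\dots\subset V_1\subset H$ and $\|M_i|_H\|\le C$.

The rounds act affinely on $f^{(0)}$, with linear part $\mathcal L=(I-M_K)\cdots(I-M_1)$. This operator and the abort events depend only on the covariates, the Poisson counts and $w$.

If the rounds were started at $f^{(0)}-\zeta$, their mean squared error would be $\lessapprox\delta^2+\tau^2$, by (11), (13) and (14). The actual output differs from that one by $\mathcal L\zeta=\zeta-(I-\mathcal L)\zeta$. On $H$, the operator $I-\mathcal L$ has norm at most $C^K$ and range in $V_1$. By (9),
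$$E\|(I-\mathcal L)\zeta\|^2\lesssim C^{2K}s_0(\log n)/n\lessapprox\delta^2.\qquad∎$$

### Proof of Theorem 1(a)

Take $w=1$ and $J=\lceil n^{\rho d/\alpha}\rceil$. Since $\rho\le\rho_0$, we have $J/n+\tau^2\lesssim n^{-2\rho}$. The three terms of (5) are $O(n^{-2\rho})$ because, respectively, $\rho\le\kappa$, $\rho<2\beta/D$ and $\rho\le\rho_1$. Choose $K\lesssim\log\log n$ with $s_K\le3$ and apply Proposition 6(a).

If $\beta>\beta^*$, all three inequalities are strict, so $\delta^2\lesssim n^{-2\rho_0-c}$ for some $c>0$. A constant $K$ then gives $s_K\le n^{c/2}$, and the risk is $O(n^{-2\rho_0})$. The reverse bound $R_n\gtrsim n^{-2\rho_0}$ is the classical one for $g=0$ and $p=1$; see [11, Chapter 2] for the argument. ∎

## 4. Proof of Theorem 2

Here $\kappa>\rho_0\ge1/3$. With $y=\beta/D$, this forces $y>1/4$, and so
$$\kappa\le\frac{2y}{1+2y}\le\min\{y+1/8,\ 4y/3\}.$$
Take $J=\lceil\sqrt n\rceil$. Then $\delta^2\asymp n^{-2\kappa}$ and $\tau^2\lesssim1/n$. Proposition 6(b) applies and gives
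$$\hat f=f+\zeta+R,\qquad E\|R\|^2\lessapprox n^{-2\kappa}.\tag{15}$$
The construction uses neither $\alpha$ nor $Q$. All $o(1)$ terms below are uniform over the model.

**Weights.** Divide $[0,1]^{1+D}$ into $\asymp\log n$ equal cubes. Using $m$ separate observations, compute the empirical variance of $Y$ in each cube, clip it to $[L^{-1},L]$, and let $w$ be its reciprocal.

These variance estimates are uniformly consistent by the fourth moment bound. The functions $f+g$ are equicontinuous, so the population variance in a cube is $E(\sigma^2\mid\text{cube})+o(1)$. This conditional mean is the best approximation of $\sigma^2$ by step functions in $L^2(p)$. By (1) and total boundedness, its error tends to zero uniformly. Hence $E\|w-\sigma^{-2}\|^2\to0$.

It follows that the bounded functions
$$I_w=\int wp\,dz,\qquad I'_w=\int w^2\sigma^2p\,dz$$
converge to $\mathcal I$ in mean in every $L^q$ with $q<\infty$.

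**Coordinate variances.** Put $u_j=\Gamma_w^{-1}\varphi_j$. By (9), $nE\zeta_j^2=E\int u_j^2I'_w+o(1)$, uniformly in $j$.

To replace $I'_w$ by $I_w$, we use the perturbation argument of Meyers [7]. The projection $\Pi_H$ has norm one on $L^2$, and is bounded on $L^4$ uniformly in $J$ by M. Riesz's theorem. By interpolation, its norm on $L^q$ is as close to one as we wish when $q>2$ is close enough to $2$. On $H$,
$$L^{-2}\Gamma_wv=v-\Pi_H\bigl[(1-L^{-2}I_w)v\bigr],\qquad 0\le1-L^{-2}I_w\le1-L^{-4}.$$
The Neumann series therefore shows that $\|u_j\|_q\le C$ for some fixed $q>2$. Hölder's inequality gives $E\int u_j^2|I'_w-I_w|=o(1)$.

Next, $\int u_j^2I_w=\langle u_j,\varphi_j\rangle$, so Cauchy–Schwarz gives $\int u_j^2I_w\le\int\varphi_j^2/I_w$. Therefore
$$nE\zeta_j^2\le\mathfrak d+c_j+o(1),\qquad c_j=\int\frac{\cos(2\pi jx)}{\mathcal I(x)}\,dx,\qquad \sum_jc_j^2\le C.\tag{16}$$

**Pinsker filters.** Let $\hat f_\lambda$ multiply the coefficients of $\hat f$ by $\lambda_j=(1-(j/B)^a)_+$. Let $a$ range over the multiples of $1/\log n$ in $[1,\log n]$, and let $B$ range over the powers of $1+1/\log n$ in $[1,J]$. There are $O(\log^4n)$ filters.

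Take $a\in[\alpha,\alpha+1/\log n]$ and $B\asymp n^{1/(2\alpha+1)}$. By (2), the squared filtering bias is at most $Q(\pi B)^{-2\alpha}$. Also $\sum\lambda_j^2c_j=O(\sqrt B)$. Since $\zeta$ is centred, (15) and (16) give
$$E\|\hat f_\lambda-f\|^2\le(1+o(1))\Bigl\{Q(\pi B)^{-2\alpha}+\frac{\mathfrak dB}n\,\frac{2\alpha^2}{(\alpha+1)(2\alpha+1)}\Bigr\}.$$
The minimum of the expression in braces over $B>0$ is $P(\alpha,Q)(\mathfrak d/n)^{2\rho_0}$. Some deterministic filter $\lambda^\circ$ in the grid attains it up to a factor $1+o(1)$.

**Selection.** Set aside $\lfloor n/\log n\rfloor$ observations at the start. From them construct an independent estimator $\hat f'=f+\zeta'+R'$ as in (15), with $w=1$. Let $\hat\lambda$ minimize $\|\hat f_\lambda-\hat f'\|$.

Let $v_\lambda$ be the unit vector in the direction of $\hat f_\lambda-\hat f_{\lambda^\circ}$, or zero if these coincide. Put $S=\|R'\|+\max_\lambda|\langle v_\lambda,\zeta'\rangle|$. Expanding the inequality that defines $\hat\lambda$ gives
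$$\|\hat f_{\hat\lambda}-f\|^2-\|\hat f_{\lambda^\circ}-f\|^2\le2S\,\|\hat f_{\hat\lambda}-\hat f_{\lambda^\circ}\|.$$
Hence $\|\hat f_{\hat\lambda}-f\|\le\|\hat f_{\lambda^\circ}-f\|+2S$. By independence, (9) and (15), we have $ES^2\lessapprox n^{-2\kappa}$, which is $o(n^{-2\rho_0})$. Thus $\hat f_{\hat\lambda}$ proves the theorem. ∎

## 5. Lower bounds

The errors are now independent $N(0,1)$ variables. Fix $(p_0,g_0)$ with
$$L^{-1}<\operatorname{ess\,inf}p_0\le\operatorname{ess\,sup}p_0<L,\qquad \|g_0\|_{C^\beta}<L.$$
All our priors will satisfy $\|p-p_0\|_\infty+\|g-g_0\|_{C^\beta}=o(1)$ uniformly on their supports. We subtract the known term $g_0(Z)$ from $Y$ and put $\eta=\log^{-2}n$.

### 5.1. A common scheme

Choose a smooth $\chi$ supported in $(-1,1)^D$ with $\sum_{k\in\mathbb Z^D}\chi(u-k)^2=1$. For a scale $h$ with $n^{1+c}\le h^{-D}\le n^C$, put
$$\chi_k(z)=\chi(z/h-k),\qquad \Omega_k=h\bigl(k+(-1,1)^D\bigr).$$
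Only $O(h^{-D})$ of these cubes meet $[0,1]^D$, and each point lies in at most $2^D$ of them.

Take independent pairs $(\xi_k,q_k)$. Here $\xi_k$ is a vector of fixed dimension with $|\xi_k|_\infty\le\log n$. The function $q_k(x,z)$ equals $1$ for $z\notin\Omega_k$ and is uniformly $1+o(1)$. Put
$$q=p_0\prod_kq_k,\qquad p=q\Big/\int q.$$
The prior is the product law of the pairs, reweighted by $(\int q)^n$ and normalized. The reweighting cancels the denominator of the likelihood of the covariates $W_i=(X_i,Z_i)$. This has two consequences, in which expectations refer to the law before reweighting.

* The density of $(W_i)$ is proportional to $\prod_ip_0(w_i)\prod_kE\prod_iq_k(w_i)$.
* Given $(W_i)$, the $\xi_k$ are independent, and the law of $\xi_k$ is its original law tilted by $E[\prod_iq_k(w_i)\mid\xi_k]$.

The covariate law is a mixture of i.i.d. laws with densities at most $L$. Let $\mathcal E$ be the event that no $\Omega_k$ contains more than $M$ of the $Z_i$. Then $\Pr(\mathcal E^c)\lesssim n(nh^D)^M\to0$ for a fixed $M>1/c$.

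In each construction, $g$ is affine in $\xi=(\xi_k)$. Uniformly on $\mathcal E$, the conditional law of $\xi$ will be within $o(1)$ in total variation of $N(a,I)$, for some $a$ depending on the covariates. After this replacement, the conditional law of $(Y_i)$ is $N(\mu,\Gamma)$ with $\Gamma\succeq I$.

The *mirror prior* changes the signs of $f$ and $g-g_0$. It has the same covariate law and gives $N(-\mu,\Gamma)$. These two Gaussian laws are within $|\mu|$ in total variation. Hence
$$E\bigl[|\mu|^2;\mathcal E\bigr]\to0\quad\Longrightarrow\quad\text{the two laws of the data are within }o(1)\text{ in total variation.}\tag{17}$$
Le Cam's method then bounds the risk below by a constant times $\|f\|^2$.

### 5.2. The exponents $2\beta/(D+2\beta)$ and $\rho_1$

Let $\omega\in L^2_0$ satisfy $|\omega|\le1$. Let $\xi_k$ be standard normal, conditioned on $|\xi_k|\le\log n$. Put
$$q_k=\exp\{-\eta\xi_k\chi_k(z)\omega(x)\},\qquad g-g_0=\eta h^\beta\sum_k\xi_k\chi_k,\qquad f=\eta^2h^\beta\omega.$$
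Then $\|g-g_0\|_{C^\beta}\lesssim\eta\log n\to0$.

Given the covariates, $\xi_k$ is $N(a_k,1)$ conditioned on $[-\log n,\log n]$, where
$$a_k=-\eta\sum_j\chi_k(Z_j)\omega(X_j).$$
On $\mathcal E$ we have $|a_k|\le1$, so removing all the truncations costs $o(1)$. Since $\sum_k\chi_k^2=1$, the contribution of observation $i$ to $a$ cancels $f(X_i)$, leaving
$$\mu_i=-\eta^2h^\beta\sum_{j\ne i}\omega(X_j)\sum_k\chi_k(Z_i)\chi_k(Z_j).\tag{18}$$
The covariance $\Gamma$ does not depend on $\omega$.

**One direction.** Suppose $\beta<D/2$. Take $\omega=\cos(\pi x_1)$ and $h=n^{-2/(D+2\beta)}$. On $\mathcal E$ we have $|\mu_i|\lesssim\eta^2h^\beta$, and $\mu_i=0$ unless $Z_i$ shares a cube with another point. Thus
$$E\bigl[|\mu|^2;\mathcal E\bigr]\lesssim\eta^4h^{2\beta}n^2h^D\to0.$$
By (17), $R_n\gtrsim\eta^4n^{-4\beta/(D+2\beta)}$.

**An unknown direction.** Suppose $\rho_1\le\rho_0$. Put $B=\lceil n^{\rho_1/\alpha}\rceil$ and $h=\eta n^{-\rho_1/\beta}$. Then
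$$n^2h^D=o(B^d),\qquad h^{-D}\ge n^{2-d/(2\alpha+d)}.$$
Divide $[0,1]^d$ into $B^d$ boxes. In each box place a dilated copy of a fixed nonzero smooth bump, with mean zero, interior support and supremum norm at most one. Let $\omega_s$ be the sum of these bumps with signs $s\in\{\pm1\}^{B^d}$.

The Sobolev norm of $\omega_s$ is $O(B^\alpha)$. For even integers $\alpha$ this follows by integration by parts, and for other $\alpha$ by Hölder's inequality. Hence $f_s=\eta^2h^\beta\omega_s$ satisfies (2). Use the above prior for each $s$.

Let $s$ and $s'$ differ in one box. Let $\mathcal E'\subset\mathcal E$ be the event that, in addition, no observation with $X_i$ in that box shares a cube $\Omega_k$ with another observation. Under both priors,
$$\Pr(\mathcal E'^c)\lesssim n^2h^DB^{-d}+o(1)=o(1).$$
On $\mathcal E'$, each $a_k$ either stays the same or changes sign when $s$ is replaced by $s'$. The moment generating function of $\xi_k$ is even, so the two covariate laws conditioned on $\mathcal E'$ coincide. By (18), the two Gaussian response laws also coincide on $\mathcal E'$.

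Thus neighbouring mixtures are uniformly within $o(1)$ in total variation. Assouad's lemma [11, Chapter 2] gives
$$R_n\gtrsim\eta^4h^{2\beta}\ge n^{-2\rho_1}(\log n)^{-C}.$$

### 5.3. Prescribing the conditional mean of $\xi$

Fix $\gamma\in(0,1/4)$ and an integer $M\ge3/\gamma$, and take $h^{-D}=n^{1+\gamma}$.

Say that $F(w_1,\dots,w_j)$ has *cost* at most $B$ if it is an integral of products $\prod_iu_i(w_i)$, with $|u_i|\le1$, against a signed measure of total variation at most $B$. Cost is subadditive and submultiplicative. In our applications these measures live on finite-dimensional parameter spaces, so measurability is immediate.

**Lemma 7.** Fix a cube $\Omega$. Let $a^{(0)}=0$. For $1\le j\le M$, let $a^{(j)}$ be a symmetric function of $j$ points of $[0,1]^d\times\Omega$, with values in a Euclidean space of fixed dimension, whose coordinates have cost $\lessapprox n^{-2\gamma}$.

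Then there is a random pair $(\xi,q)$ as in §5.1 with the following property. For any $j\le M$ such points, the law of $\xi$ tilted by $E[\prod_{i\le j}q(w_i)\mid\xi]$ is within $O(n^{-\gamma M})$ of $N(a^{(j)}(w),I)$ in total variation.

*Proof.* We first construct a vector of signed measures $\nu=(\nu_t)$, of total variation $\lessapprox n^{-2\gamma}$, on functions $v$ with $|v-1|\le\eta$, such that
$$\int\prod_{i\le j}v(w_i)\,\nu(dv)=a^{(j)}(w),\qquad0\le j\le M.\tag{19}$$

Work with one coordinate and define
$$F_j(w)=\sum_{S\subset\{1,\dots,j\}}(-1)^{j-|S|}a^{(|S|)}(w_S).$$
This function is symmetric and has cost $\lessapprox n^{-2\gamma}$. With independent random signs $\epsilon_i$, the polarization identity reads
$$\operatorname{Sym}(u_1\otimes\dots\otimes u_j)=\frac{j^j}{j!}\,E\Bigl[\epsilon_1\cdots\epsilon_j\Bigl(\frac1j\sum_i\epsilon_iu_i\Bigr)^{\otimes j}\Bigr].$$
It gives $F_j=\int u^{\otimes j}\,m_j(du)$, where $|u|\le1$ and $m_j$ has total variation $\lessapprox n^{-2\gamma}$.

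By Vandermonde inversion, choose signed measures $\lambda_j$ on $[-1,1]$ with $\int s^l\lambda_j(ds)=1\{l=j\}$ for $0\le l\le M$. Take the image of $\sum_{j=1}^M\eta^{-j}\lambda_j\otimes m_j$ under $(s,u)\mapsto1+\eta su$. The integral of $(v-1)^{\otimes j}$ against this measure is $F_j$, with $F_0=0$. Expanding $\prod_i\{1+(v(w_i)-1)\}$ proves (19). Extend each $v$ by $1$ outside the cube.

Now let $\xi$ be standard normal, conditioned on $|\xi|_\infty\le\log n$. Define
$$\Lambda_\xi=(\log n)\sum_t|\nu_t|+\sum_t\xi_t\nu_t.$$
This is a positive measure. Its mass is at most $n^{-\gamma}$, and does not depend on $\xi$ by (19) with $j=0$.

Given $\xi$, draw a Poisson process with intensity $\Lambda_\xi$, conditioned to have at most $M$ points. Let $q$ be the product of the functions drawn. Then $|q-1|\lesssim\eta$. Up to a factor independent of $\xi$,
$$E\Bigl[\prod_iq(w_i)\Bigm|\xi\Bigr]\propto\sum_{l=0}^M\frac{y^l}{l!},\qquad y=\int\prod_iv(w_i)\,\Lambda_\xi(dv)=c(w)+\langle\xi,a^{(j)}(w)\rangle.$$
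Since $0\le y\le2n^{-\gamma}$, the sum equals $e^y(1+O(n^{-\gamma M}))$. Tilting a standard normal law by $e^y$ shifts its mean to $a^{(j)}(w)$. This mean is bounded, so the truncation costs only $e^{-c\log^2n}$. ∎

Over all cubes, the errors in Lemma 7 sum to $O(n^{1+\gamma-\gamma M})=o(1)$, as §5.1 requires.

### 5.4. The exponent $(\beta+1)/(D+2)$

Suppose $\beta<D/2$. Put
$$\omega=\cos(\pi x_1),\qquad t_0=n^{-(1-2\beta/D)/(D+2)},\qquad t=n^{-2\gamma}t_0.$$
Let $\Psi_\xi$ be the polynomial of degree at most $M$ with coefficient vector $\xi$. Set
$$f=\eta h^\beta t\,\omega,\qquad g-g_0=\eta h^\beta\sum_k\chi_k(z)^2\,\Psi_{\xi_k}(z/h-k).$$
Again $\|g-g_0\|_{C^\beta}=o(1)$.

Choose a smooth $\psi\ge0$ supported in $\{1/2\le|y|\le2\}$, with $\sum_{r\in2^{\mathbb Z}}\psi(y/r)=1$ for $y\ne0$. For $j\le M$ points $(x_i,z_i)$ with $z_i\in\Omega_k$, write $u_i=z_i/h-k$ and define the polynomial
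$$\Theta(u)=\sum_{i=1}^j\omega(x_i)\sum_{(r_l)}\ \prod_{l\ne i}\psi\Bigl(\frac{u_i-u_l}{r_l}\Bigr)\frac{\langle u-u_l,u_i-u_l\rangle}{|u_i-u_l|^2}.$$
The inner sum runs over dyadic tuples $(r_l)_{l\ne i}$ with $r_l\le4\sqrt D$ and $\prod_lr_l\ge t_0$. There are $O(\log^Mn)$ such tuples.

**Cost.** The coefficients of $\Theta$ are symmetric in the points. Each coordinate of $\psi(y/r)y/|y|^2$ is $r^{-1}$ times a dilate of a fixed smooth compactly supported function. By Fourier inversion, its cost at $y=u_i-u_l$ is $O(1/r)$. The other factors in the coefficients are bounded functions of single points. The coefficients therefore have cost $\lessapprox1/t_0$.

We may thus apply Lemma 7 with $a^{(j)}$ equal to the coefficient vector of $-t\Theta$.

**Interpolation.** At $u=u_i$, all terms but the $i$th vanish. Hence $\Theta(u_i)=c_{ik}\,\omega(x_i)$ with $0\le c_{ik}\le1$. Moreover, $c_{ik}=1$ whenever
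$$\prod_{l\ne i}|u_i-u_l|\ge2^Mt_0,$$
and in particular when $j=1$. It follows that
$$\mu_i=\eta h^\beta t\,\omega(X_i)\sum_k\chi_k(Z_i)^2(1-c_{ik}).$$

A product of at most $M$ independent uniform variables on $[0,1]$ is below $y\le1/2$ with probability $O(y\log^M(1/y))$. Consequently, for fixed $u_i$, the configurations violating the product condition have Lebesgue measure $\lessapprox t_0^D$. Choosing the other $j-1$ observations contributes a factor $O((nh^D)^{j-1})=O(1)$. The expected number of indices with $\mu_i\ne0$, on $\mathcal E$, is therefore $\lessapprox nt_0^D$. Hence
$$E\bigl[|\mu|^2;\mathcal E\bigr]\lessapprox h^{2\beta}t^2\,nt_0^D\le n^{-4\gamma}.$$
By (17),
$$R_n\gtrsim\eta^2h^{2\beta}t^2\ge n^{-2(\beta+1)/(D+2)-6\gamma}.$$

### 5.5. Proof of Theorem 1(b) and (c)

Since $\gamma$ is arbitrary, §5.2, §5.4 and the classical bound $R_n\gtrsim n^{-2\rho_0}$ prove (b). The cases not treated above, $\beta\ge D/2$ and $\rho_1>\rho_0$, are those in which the corresponding exponents exceed $\rho_0$.

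For (c), the admissible pairs $(p,g)$ form a complete metric space in $L^\infty\times C^\beta$. Let $F_N$ be the set of pairs for which
$$\sup_fE\|\hat f_n-f\|^2\le n^{-2\rho-\gamma}\quad\text{for all }n\ge N.$$
It is closed by Fatou's lemma.

The pairs $(p_0,g_0)$ allowed in this section are dense. For each of them, our priors are eventually supported in any given neighbourhood of $(p_0,g_0)$. Since $\rho<\rho_0$, one of these constructions gives the lower bound with exponent $\rho$ within that neighbourhood. Thus $F_N$ has empty interior. By Baire's theorem, some pair lies outside every $F_N$. ∎

## 6. Proof of Theorem 3

Projecting either target onto $L^2_0$ gives $f$. All lower bounds for $f$ therefore apply to both targets.

**The target $f+Eg(Z)$.** Estimate $Eg(Z)$ by averaging $Y-\hat f(X)$ over $\lfloor n/\log n\rfloor$ separate observations. The conditional bias is $\langle p_X,f-\hat f\rangle$, where $p_X$ is the density of $X$. The expected conditional variance is $\lessapprox1/n$. This proves the exponent.

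For the sharp constant, use the unfiltered estimator (15) in this average. By (9) and (15), the mean squared error of the intercept is $\lessapprox n^{-2\kappa}$, which is $o(n^{-2\rho_0})$.

**The target $f+\int g$: upper bound.** By (7), the pilot estimate $\int\hat g$ has mean squared error $\lessapprox n^{-2\beta/D}+\tau^2+1/n$. Take $J\asymp n^{d/(2\alpha+d)}$ in this pilot, and estimate $f$ by Theorem 1.

We have $\kappa\ge\min(1/2,\beta/D)$, and $\rho_1$ is the harmonic mean of $\alpha/d$ and $\beta/D$. Hence $\rho\ge\min(\rho_0,\beta/D)$, which proves the upper bound. In the setting of Theorem 2, take $J=\lceil\sqrt n\rceil$ instead. Under (3), the mean squared error of the intercept is then $o(n^{-2\rho_0})$.

**The target $f+\int g$: lower bound.** Use §5.3 with $f=0$, $t=n^{-2\gamma}$ and
$$g-g_0=\eta h^\beta\Bigl\{t+\sum_k\chi_k(z)^2\,\Psi_{\xi_k}(z/h-k)\Bigr\}.$$
For every $j\ge1$, let $a^{(j)}$ be the coefficient vector of the constant polynomial $-t$. Then $\mu=0$ on $\mathcal E$. By (17), the data cannot distinguish this prior from its mirror.

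Under the Gaussian conditional law, the integral of the sum over $k$ has mean $O(tnh^D)$, because only $O(n)$ cubes are occupied. Its standard deviation is $O(h^{D/2})$. Both are $o(t)$. Under the two priors we therefore have
$$\int(g-g_0)=\pm\eta h^\beta t\,(1+o_P(1)).$$
Le Cam's method gives a risk of at least $c\eta^2h^{2\beta}t^2=n^{-2\beta/D-O(\gamma)}$. Letting $\gamma\downarrow0$ completes the proof. ∎
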